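\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fS}{\mathfrak{S}}
\begin{document}

\title{Clusters of sums of two squares without GPY weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Maynard's theorem that many short intervals and short arithmetic progressions contain unusually many sums of two squares. The clusters are found by one application of the fundamental lemma and one of the half-dimensional sieve. The argument also improves Maynard's count $y^{1/10}$, for intervals of length $y$, to $y^{\theta}$ for any $\theta<1/2$.
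\end{abstract}
\maketitle

\section{Introduction}
Let $\cS$ be the set of positive integers which are sums of two squares, and let $S(x)$ count its elements up to $x$. Landau's theorem states that
\begin{equation}\label{eq:Landau}
S(x)=\frac{\fS x}{\sqrt{\log x}}\Bigl(1+O\Bigl(\frac1{\log x}\Bigr)\Bigr),\qquad
\fS=\frac1{\sqrt2}\prod_{p\equiv3\ (\mathrm{mod}\ 4)}\Bigl(1-\frac1{p^2}\Bigr)^{-1/2}.
\end{equation}
One therefore expects about $\fS y/\sqrt{\log x}$ elements of $\cS$ in $[x,x+y]$. Hooley \cite{Hooley} proved that this is the right order of magnitude for almost all $x$ once $y/\sqrt{\log x}\to\infty$. Balog and Wooley \cite{BW}, using the matrix method of Maier \cite{Maier}, found intervals of length $(\log x)^A$ in which the expectation is exceeded by a constant factor.

Shorter intervals are more irregular. Goldston, Graham, Pintz and Y\i ld\i r\i m \cite{GGPY} used the GPY sieve to find any fixed number of elements of $\cS$ in intervals of bounded length. Maynard \cite{Maynard} proved that $[x,x+y]$ contains $\gg y^{1/10}$ elements for $X^{1-o(1)}$ integers $x\in[X,2X]$, and obtained analogues for arithmetic progressions. (The number of $x$ is the point: the integers $n^2+j^2$ give clusters too, but only near squares.) His proof evaluates two quadratic forms in Selberg sieve weights, uniformly in a growing dimension. It also needs the Bombieri--Vinogradov theorem with an exceptional modulus removed, and a moment bound to discard the weights. The later work of McGrath \cite{McGrath} and of Kimmel and Kuperberg \cite{KK} on patterns in $\cS$ also rests on weights of GPY type.

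We show that the clusters can be found without any of these tools. The replacement is the one-page argument of Section \ref{sec:Proof}, which uses two textbook sieve bounds and counts only integers in residue classes.

\section{Intervals and progressions with many sums of two squares}
Let $\cP$ be the set of primes $p\equiv3\pmod4$, and let $P(z)$ be the product of those less than $z$. Let $S(x;q,a)$ count the $n\le x$ in $\cS$ with $n\equiv a\pmod q$, and put
\[
\rho(q)=\frac{(4,q)}{(2,q)}\prod_{p\mid q,\ p\in\cP}\Bigl(1+\frac1p\Bigr),\qquad
\phi_\cS(q)=\frac{q}{\rho(q)}.
\]
The functions $F$ and $f$ of the half-dimensional sieve are the continuous solutions of
\begin{equation}\label{eq:Ff}
\begin{aligned}
s^{1/2}F(s)&=c_1\quad(0<s\le2),&\qquad (s^{1/2}F(s))'&=\tfrac12s^{-1/2}f(s-1)\quad(s>2),\\
f(s)&=0\quad(0<s\le1),& (s^{1/2}f(s))'&=\tfrac12s^{-1/2}F(s-1)\quad(s>1),
\end{aligned}
\end{equation}
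where $c_1=2(e^\gamma/\pi)^{1/2}$. We use the standard facts that $F>1$, that $F(s)\to1$ as $s\to\infty$, and that $f(s)>0$ for $s>1$.

\begin{theorem}\label{thm:Main}
Fix $0<\theta<1/2$. There is a constant $c>0$, depending only on $\theta$, with the following property. Fix $\epsilon>0$, put
\[
\Phi(x,y)=\Bigl(F\Bigl(\frac{\log y}{\log\log x}\Bigr)-\epsilon+c\,\frac{(\log x)^{1/2}}{y^{1-\theta}}\Bigr)\frac{\fS y}{(\log x)^{1/2}},
\]
and let $c_0$ be sufficiently large in terms of the fixed quantities.
\begin{enumerate}
\item If $c_0\le y\le X$, then at least $X^{1-1/\log\log X}$ integers $x\in[X,2X]$ satisfy
\[S(x+y)-S(x)\ge\Phi(x,y).\]
\item Fix $a\in\cS$. If $c_0\le Q\le x/2$, then at least $Q^{1-1/\log\log Q}$ integers $q\in[Q,2Q]$ satisfy
\[S(x;q,a)\ge\rho(q)\,\Phi(x,x/q).\]
\item If $c_0\le q\le x/2$ and every prime factor of $q$ is at least $\log x/\log\log x$, then at least $q^{1-1/\log\log q}$ integers $a\in[1,q]$ satisfy
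\[S(x;q,a)\ge\rho(q)\,\Phi(x,x/q).\]
\end{enumerate}
\end{theorem}

Since $\rho(q)x/q=x/\phi_\cS(q)$, the case $\theta=1/10$ is Maynard's main theorem \cite[Theorem 2.2]{Maynard}.\footnote{Part 2 also holds for $a=0$. For primes $q\equiv1\pmod 4$ in $[Q,3Q/2]$ we have $\rho(q)=1$ and $S(x;q,0)=S(x/q)$, and \eqref{eq:Landau} suffices.} He remarks there that his exponent is not optimal.

We treat the three parts together by setting
\[
(X,Y,T)=(X,y,X),\qquad (x,x/Q,Q),\qquad (x,x/q,q)
\]
in parts 1, 2 and 3 respectively. Thus $X\ge T\ge c_0$ and $Y\ge2$, and we need $T^{1-1/\log\log T}$ values of $x$, $q$ or $a$. We may assume that $\epsilon<1$. Terms $o(1)$ refer to $X\to\infty$ with $\theta$, $\epsilon$ and (in part 2) $a$ fixed. In part 2 we write $a=2^\alpha b$ with $b$ odd, so that $b\equiv1\pmod4$.

Finally, put $z_0=\log X/(\log\log X)^3$. The primes in $[z_0,\log X]$ have reciprocal sum $o(1)$, and an integer $m\le X$ has at most $\log X/\log\log X$ larger prime factors. Hence
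\begin{equation}\label{eq:Rough}
\rho(m)=(1+o(1))\frac{(4,m)}{(2,m)}\qquad\text{if $m\le X$ and $(m,P(z_0))=1$.}
\end{equation}
In particular $\rho(q)=1+o(1)$ in part 3.

\section{Overview}
As in \cite{Maynard}, the main task is to show that, of $k$ linear functions $L_i(n)$, about $k^{1/2}$ often lie in $\cS$ together. Let $n$ run over an interval of length $N$, and suppose that each $L_i(n)$ is $1\pmod4$ and not much larger than $N$.

We average over the set $\cA$ of those $n$ for which no $L_i(n)$ has a prime factor in $\cP$ below $z$, where $\log N/\log z$ is a large multiple of $k$. By the fundamental lemma, $\cA$ is evenly distributed to \emph{every} modulus $d\le N^{4/5}$ coprime to $P(z)$, with a relative error which is exponentially small in $\log N/\log z$.

Now fix $j$ and sift the values $L_j(n)$, $n\in\cA$, by the remaining primes of $\cP$. It is enough to go up to the square root of these values, because a number which is $1\pmod 4$ has an even number of prime factors in $\cP$, counted with multiplicity. That range is below the level $N^{4/5}$, so the half-dimensional sieve gives a lower bound of the right order. Summing the errors over $d$ costs only a power of $\log N/\log z$, which the exponential saving absorbs. So $L_j(n)\in\cS$ for a proportion
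\[
\gg\Bigl(\frac{\log z}{\log N}\Bigr)^{1/2}\gg k^{-1/2}
\]
of $n\in\cA$, and we sum over $j$.

The half-dimensional sieve, and this use of parity with it, are due to Iwaniec \cite{Iwaniec}. A preliminary sieve by the fundamental lemma is a familiar device; see Heath-Brown and Li \cite{HBL}, and Nath and Xie \cite{NX}, who combine it with the half-dimensional sieve. Our observation is that the preliminary sieve, run in dimension about $k$ as far as it will go, already does the work of the GPY weights in this problem.

The term $F$ in Theorem \ref{thm:Main} has a different source. Maynard obtains it from \cite{BW} and outlines the changes, modelled on Friedlander and Granville \cite{FG}, which are needed for progressions. We claim no new method for this term, but Section \ref{sec:Maier} gives a full proof for all three parts at once. One range of part 2, where $x/Q$ exceeds a large power of $\log x$, is set aside as trivial in \cite{Maynard}. There the theorem asserts no irregularity, only a count close to the expected one. This range includes moduli near $x^{1/2}$, for which we know no elementary argument, so we quote a mean value theorem of Fouvry and Tenenbaum \cite{FT}. Nothing else depends on that result.

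\section{Admissible linear functions}\label{sec:Admiss}
\begin{definition}
Linear functions $L_i(n)=a_in+b_i$ $(1\le i\le k)$ with integer coefficients are \emph{admissible} if for each $p\in\cP$ there is an integer $n$ with $p\nmid L_1(n)\cdots L_k(n)$.
\end{definition}

\begin{theorem}\label{thm:Admiss}
There is an absolute constant $C$ such that the following holds. Let $I$ be an interval of length $N\ge C$, and let $1\le k\le\log N/(\log\log N)^2$. Let $L_1,\dots,L_k$ be admissible, with
\[
0<L_i(n)<N^{3/2}\quad\text{and}\quad L_i(n)\equiv1\pmod4
\]
for all $i$ and all integers $n\in I$. Then there are at least $N(\log N)^{-4k}$ integers $n\in I$ such that
\begin{enumerate}
\item[(i)] $L_i(n)\in\cS$ for at least $k^{1/2}/C$ indices $i$, and
\item[(ii)] every $L_i(n)$ is coprime to $P(\log N)$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 4.1]{Maynard}, in which $n\in[x,2x]$, $k\le(\log x)^{1/5}$, $0<b_i<x$, and the $a_i$ are odd, positive and at most $(\log x)^{1/3}$. Indeed, for some $v\in\{0,1,2,3\}$ at least $k/4$ of the functions have $L_i(v)\equiv1\pmod 4$. Applying Theorem \ref{thm:Admiss} to the corresponding $L_i(4n+v)$ gives more than the $x\exp(-\sqrt{\log x})$ integers required there. No exceptional prime has to be avoided.

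Fix $\beta$ with $1/(2-2\theta)<\beta<1$.

\begin{proof}[Proof of Theorem \ref{thm:Main} when $Y\le(\log X)^\beta$]
For $4/3\le y\le Y$ and $X\le x\le2X$, the initial condition for $F$ in \eqref{eq:Ff} gives
\[
\Phi(x,y)\ll Y\Bigl(\frac{\log\log X}{\log X}\Bigr)^{1/2}+cY^\theta
\le\bigl(o(1)+O_\theta(c)\bigr)\frac{Y^{1/2}}{(\log Y)^{3/2}}.
\]
We may take $c$ small. So it suffices to find enough intervals or progressions containing $\gg(Y/\log Y)^{1/2}$ elements of $\cS$, with $\rho(q)\ll\log Y$ in parts 2 and 3, where both implied constants are absolute.

Let $H$ consist of $1$ and the primes $h\le Y/2$ with $h\equiv1\pmod4$. Then $Y/\log Y\ll|H|\le Y/2$, and no prime of $\cP$ divides an element of $H$. In each part we apply Theorem \ref{thm:Admiss} with $|H|\le k\le Y$, with $N\ge T\exp(-O((\log X)^\beta))=X^{1-o(1)}$, and with functions whose values are $1\pmod4$ and lie in $(0,3X]$. As $\beta<1$, the size conditions hold, and we obtain at least $N(\log N)^{-4Y}\ge T^{1-1/\log\log T}$ integers $n$.

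\emph{Part 1.} Take $x=4n\in[X,2X]$ and the functions $4n+h$, $h\in H$. The choice $n=0$ shows that they are admissible, and (i) gives the required count.

\emph{Part 3.} Take $a=4n+1-q\in[1,q]$ and the functions $a+hq$, $h\in H$, whose values are at most $q+x/2\le x$. They are admissible: for $p\in\cP$ choose $a\equiv0\pmod p$ if $p\nmid q$, and $a\equiv1\pmod p$ if $p\mid q$. Now use (i) and \eqref{eq:Rough}.

\emph{Part 2.} Let $W\le4^Y$ be the product of the primes $p\in\cP$ with $p\le Y$ and $p\nmid b$. Put $t=4n+1$, take $q=2^{\alpha+2}Wt\in[Q,3Q/2]$, and use the $k=|H|+1$ functions
\[
t\qquad\text{and}\qquad b+4hWt\quad(h\in H).
\]
If $p\in\cP$ divides $bW$, then none of them vanishes modulo $p$ at $t=1$. Any other $p\in\cP$ exceeds $Y\ge k$, and each function has just one root modulo $p$. So they are admissible.

If $b+4hWt\in\cS$, then $a+hq=2^\alpha(b+4hWt)\in\cS$, and $a+hq\le a+3x/4\le x$. The element $a$ is also counted by $S(x;q,a)$, and makes up for the extra function $t$. Thus (i) gives $S(x;q,a)\ge k^{1/2}/C$. Finally, (ii) and \eqref{eq:Rough} give $\rho(q)\le2\rho(W)\rho(t)\ll\log Y$.
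\end{proof}

\section{Longer ranges and the Maier matrix method}\label{sec:Maier}
We now suppose that $Y>(\log X)^\beta$, and put
\[
\sigma=\frac{\fS}{\sqrt{\log X}},\qquad \lambda=\frac{\log Y}{\log\log X}>\frac12.
\]
In this section implied constants may depend on the fixed quantities. Since $\beta(1-\theta)>1/2$, the term involving $c$ is negligible, and
\begin{equation}\label{eq:Target}
\Phi(x,y)=(F(\lambda)-\epsilon+o(1))\,\sigma y\qquad(X\le x\le2X,\ Y/2\le y\le Y).
\end{equation}
We need three known results. The first two are the ingredients of \cite{BW}.

\begin{lemma}[Iwaniec {\cite[Corollary 1]{Iwaniec}}]\label{lem:AP}
As $x\to\infty$ and $\log m/\log x\to0$, we have
\[
S(x;m,u)\sim\frac{\fS\rho(m)x}{m\sqrt{\log x}}
\]
uniformly for $(u,m)=1$ and $u\equiv1\pmod{(4,m)}$.
\end{lemma}

The condition $(u,m)=1$ may be relaxed to
\begin{equation}\label{eq:gcd}
g=(u,m)\in\cS\quad\text{and}\quad\rho(m/g)=\rho(m).
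\end{equation}
Indeed $g$ is odd, so $g\equiv1\pmod4$, and the lemma applies to the right side of $S(x;m,u)=S(x/g;m/g,u/g)$.

Call a positive integer \emph{$z$-good} if each prime factor of $P(z)$ divides it to an even power. Let $B^\pm(U,z)$ count the $z$-good integers $u\le U$ with $u\equiv\pm1\pmod4$.

\begin{lemma}\label{lem:Good}
As $U\to\infty$ with $s=\log U/\log z$ in a fixed compact subset of $(0,\infty)$,
\[\rho(P(z))\,B^+(U,z)\ge(F(s)+o(1))\,U/4.\]
\end{lemma}
\begin{proof}
Put $G^+(s)=s^{1/2}F(s)/c_1$ and $G^-(s)=s^{1/2}f(s)/c_1$. Mertens' theorem and the Euler product for $L(1,\chi_4)=\pi/4$ give $\rho(P(z))\sim c_1\sqrt{\log z}/(2\fS)$. So it is enough to show that
\begin{equation}\label{eq:Bpm}
B^\pm(U,U^{1/s})\ge(G^\pm(s)+o(1))\frac{\fS U}{2\sqrt{\log U}}
\end{equation}
for each fixed $s$. Uniformity on compact sets is automatic, since the left side is monotonic in $s$ and $G^\pm$ is continuous.

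We use induction on $\lceil s\rceil$. For $s\le1$ we have $G^-(s)=0$ and $G^+(s)=1$. Here \eqref{eq:Bpm} follows from \eqref{eq:Landau}, as $B^+$ counts all the $S(U)-S(U/2)$ odd elements of $\cS$ up to $U$. For $s>1$, sorting $u$ by the least prime of $\cP$ which divides it to an odd power gives
\[
B^\pm(U,U^{1/s})=B^\pm(U,U)+\sum_{\substack{U^{1/s}\le p<U\\p\in\cP}}B^\mp(U/p,p+1).
\]
Keep the primes $p=U^{1/t}$ with $t\ge1+\xi$, where $\xi>0$ is small. Apply the inductive hypothesis to each term, and sum using Mertens' estimate for $\cP$. On letting $\xi\to0$ we obtain \eqref{eq:Bpm} with the constant
\[
G^\pm(1)+\int_1^s\frac{G^\mp(t-1)}{\sqrt{1-1/t}}\,\frac{dt}{2t},
\]
which equals $G^\pm(s)$ by \eqref{eq:Ff}.
\end{proof}

The third result is used only at the end of this section. Let $S_m(x)$ count the $n\le x$ in $\cS$ which are coprime to $m$.

\begin{lemma}[Fouvry and Tenenbaum]\label{lem:FT}
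There is a constant $A_0$ such that, for fixed $b\equiv1\pmod4$, large $x$ and $U\le x/(\log x)^{A_0}$,
\[
\sum_{t\le U,\ (t,2b)=1}\Bigl(S(x;4t,b)-\frac{S_{2t}(x)}{\phi(t)}\Bigr)\ll\frac{x}{\log x}.
\]
\end{lemma}
This is \cite[Theorem 1.5]{FT} for the indicator function of $\cS$ with $D=4$. One subtracts the term $r=8$ there from the term $r=4$ to leave the odd $t$.

Choose $A>A_0+1$ so that $F\le1+\epsilon/4$ on $[A,\infty)$, and choose $\delta>0$ so that $\delta F\le\epsilon/4$ on $[1/2,\infty)$.

\begin{proof}[Proof of Theorem \ref{thm:Main} when $(\log X)^\beta<Y\le(\log X)^A$]
Let $\ell$ be the least integer with $3^\ell>5Y$, and put $M=P(z_0)^\ell$. Then $\log M\ll\log X/(\log\log X)^2$. We form a matrix with columns $1\le r\le(1-\delta)Y$ and rows $t$, as follows.
\[
\begin{array}{c|l|l|l}
\text{part}&\text{range of $t$}&\text{condition modulo $M$}&\text{entry}\\\hline
1&X\le t\le2X&4t\equiv1&t+r\\
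2&Q\le2^{\alpha+2}t\le(1+\delta)Q&t\equiv1&b+4rt\\
3&0\le t\le\delta X&4t\equiv q&t+rq
\end{array}
\]
The number of elements of $\cS$ in row $t$ is a lower bound for $S(t+y)-S(t)$, for $S(x;q,a)$ with $q=2^{\alpha+2}t$, or for $S(x;q,t)$, respectively. (In part 3 we let $t$ exceed $q$ so that the columns are long.) Put $\rho_0=2$ in part 2, and put $\rho_0=b=1$ in parts 1 and 3.

Column $r$ consists of the integers of a class $u\pmod m$ in an interval $[v,v']$, where $v,v'=X^{1+o(1)}$ and $v'-v\gg v'$. Here $m=4rM$ in part 2 and $m=M$ otherwise. In all cases $u\equiv1\pmod{(4,m)}$ and $g=(u,m)=(b+4r,m)$; in part 3 this uses $(q,M)=1$.

Suppose that $b+4r$ is $z_0$-good, and let $p\in\cP$ divide $g$. Then $p\mid M$, since if $p\mid r$ then $p\mid b$, and so $p<z_0$. The exponent of $p$ in $b+4r\le5Y$ is therefore even and less than $\ell$. Hence \eqref{eq:gcd} holds. By Lemma \ref{lem:AP}, the proportion of the column lying in $\cS$ is
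\[(1+o(1))\sigma\rho(m)\ge(1+o(1))\sigma\rho_0\,\rho(P(z_0)).\]
There are $B^+(4(1-\delta)Y,z_0)+O(1)$ such columns. By Lemma \ref{lem:Good}, the mean number of elements of $\cS$ in a row is at least
\[
(1-\delta)(F(\lambda)+o(1))\rho_0\sigma Y.
\]

By \eqref{eq:Rough} we have $\rho(q)\sim\rho_0$ in parts 2 and 3. So \eqref{eq:Target} shows that this mean exceeds the count required of any row by at least $\epsilon\sigma Y/4$. A row has at most $Y$ entries, so a proportion at least $\epsilon\sigma/4$ of the rows reach the required count. There are $\gg T/M$ rows in parts 1 and 2. In part 3 there are $\gg TY/M$ rows, and at most $Y$ of them lie in any one class modulo $q$. In each part we obtain $\gg\sigma T/M$ values, which is more than $T^{1-1/\log\log T}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main} when $Y>(\log X)^A$]
By \eqref{eq:Target}, a count of $(1-\epsilon/2)\sigma y$ suffices in part 1, and a count of $(1-\epsilon/2)\sigma x/\phi_\cS(q)$ suffices in parts 2 and 3. For a small $\eta=\eta(\epsilon)>0$, Lemma \ref{lem:AP} gives the latter whenever $q\le2X^\eta$ and $(q,2a)=1$. If $T\le X^\eta$, this provides $\gg Q$ moduli in part 2 and $\phi(q)$ classes in part 3, which is enough. We may therefore assume that $T>X^\eta$, and then $\gg\sigma T$ values suffice.

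In parts 1 and 3 we use the same matrix with $M=1$. By \eqref{eq:Landau}, $S(v)=\sigma v+o(\sigma X)$ for $0\le v\le3X$. So the mean number of elements of $\cS$ in a row is $(1-\delta+o(1))\sigma Y$. Since $\delta\le\epsilon/4$, we obtain $\gg\sigma T$ values as before.

In part 2 we use Lemma \ref{lem:FT}, whose main term we first evaluate. For squarefree $d$, the multiples of $d$ in $\cS$ form the set $d^*\cS$, where $d^*=d\prod_{p\mid d,\,p\in\cP}p$. We have
\[S(x/d^*)=\frac{\sigma x}{d^*}+O\Bigl(\frac{x\log2d}{d\log x}\Bigr),\]
by \eqref{eq:Landau} if $d^*\le x^{1/2}$ and trivially otherwise. Thus, uniformly for odd $t\le x$,
\[
S_{2t}(x)=\sum_{d\mid2t}\mu(d)S(x/d^*)
=\frac{\sigma x\,\phi(t)}{\phi_\cS(4t)}+O\Bigl(\frac{x(\log\log x)^2}{\log x}\Bigr)
\sim\frac{\sigma x\,\phi(t)}{\phi_\cS(4t)}.
\]
Let $q$ run over the $\gg Q$ integers $2^{\alpha+2}t\in(Q,2Q]$ with $(t,2b)=1$. For these, $S(x;q,a)=S(x/2^\alpha;4t,b)$ and $\phi_\cS(q)=2^\alpha\phi_\cS(4t)$. Lemma \ref{lem:FT} and the last estimate, applied at $x/2^\alpha$, give
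\[
\sum_q\Bigl(S(x;q,a)-\Bigl(1-\frac\epsilon2\Bigr)\frac{\sigma x}{\phi_\cS(q)}\Bigr)\gg\sigma x.
\]
Each term is at most $Y+1$, so $\gg\sigma Q$ terms are positive.
\end{proof}

\section{Setup for Theorem \ref{thm:Admiss}}
It remains to prove Theorem \ref{thm:Admiss}. The proof is independent of Section \ref{sec:Maier}, and uses two standard sieve bounds.

Consider a finite sequence of positive integers and a set $\cQ$ of primes less than $z$, where $z\ge2$. Let $\Pi$ be the product of these primes. For $d\mid\Pi$, write the number of terms divisible by $d$ as $g(d)\Xi+r_d$, where $\Xi>0$ and $g$ is multiplicative with $0\le g(p)<1$. Let $Z$ be the number of terms coprime to $\Pi$. For $D\ge z$ put
\[
s=\frac{\log D}{\log z},\qquad V=\prod_{p\in\cQ}(1-g(p)),\qquad E=\sum_{d\le D,\ d\mid\Pi}|r_d|.
\]

\begin{lemma}[Fundamental lemma {\cite[Theorem 6.9]{FI}}]\label{lem:FL}
Let $\kappa\ge0$ and $K>1$, and suppose that
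\[
\prod_{p\in\cQ,\ p\ge w}(1-g(p))^{-1}\le K\Bigl(\frac{\log z}{\log w}\Bigr)^\kappa\qquad(2\le w<z).
\]
If $s\ge9\kappa+1$, then $|Z-\Xi V|\le e^{9\kappa-s}K^{10}\,\Xi V+E$.
\end{lemma}

\begin{lemma}[Half-dimensional sieve \cite{Iwaniec}, {\cite[Theorems 11.12 and 11.13]{FI}}]\label{lem:Half}
If $\cQ\subseteq\cP$ and $g(p)=1/p$ for $p\in\cQ$, then
\[
Z\ge\Xi V\bigl(f(s)+O((\log D)^{-1/6})\bigr)-E,
\]
with an absolute implied constant.
\end{lemma}

The constant does not depend on $\cQ$ because the dimension hypothesis in \cite{FI} is one-sided. It passes to every subset of $\cP$ from Mertens' estimate
\begin{equation}\label{eq:Mertens}
\prod_{\substack{w\le p<w'\\p\in\cP}}\Bigl(1-\frac1p\Bigr)^{-1}
\le\Bigl(\frac{\log w'}{\log w}\Bigr)^{1/2}\Bigl(1+O\Bigl(\frac1{\log w}\Bigr)\Bigr)\qquad(2\le w<w').
\end{equation}

\section{Proof of Theorem \ref{thm:Admiss}}\label{sec:Proof}
Let $C_1$ be a large absolute constant, and let $N$ be large in terms of $C_1$. The implied constants below are absolute and do not depend on $C_1$. Put
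\[
s=C_1k,\qquad D=N^{1/20},\qquad z=D^{1/s},
\]
so that $z>\log N$ by the bound on $k$. Let $\cA$ be the set of integers $n\in I$ for which $L(n)=L_1(n)\cdots L_k(n)$ is coprime to $P(z)$. Every $n\in\cA$ satisfies (ii). Let $\nu(e)$ be the number of roots of $L$ modulo $e$, and put
\[V=\prod_{p\mid P(z)}\Bigl(1-\frac{\nu(p)}p\Bigr).\]

\begin{lemma}\label{lem:Equi}
We have $V\ge(\log N)^{-3k}$. If $d\le N^{4/5}$ is coprime to $P(z)$, then for every $u$,
\[
\#\{n\in\cA:n\equiv u\ (\mathrm{mod}\ d)\}=\frac{NV}{d}\bigl(1+O(e^{-s/2})\bigr).
\]
\end{lemma}
\begin{proof}
For $p\in\cP$, admissibility gives $\nu(p)\le\min(k,p-1)$. So $(1-\nu(p)/p)^{-1}$ is always at most $p$, and is at most $e^{2k/p}$ when $p\ge2k$. Since $\prod_{p<2k}p\le16^k$, Mertens' theorem shows that $g(p)=\nu(p)/p$ satisfies the hypothesis of Lemma \ref{lem:FL} with $\kappa=2k$ and $K=e^{O(k)}$. The case $w=2$ gives the bound for $V$. For large $C_1$ we have $s\ge9\kappa+1$ and $e^{9\kappa-s}K^{10}\le e^{-s/2}$.

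Apply Lemma \ref{lem:FL} to the values $L(n)$ with $n\in I$ and $n\equiv u\pmod d$. For $m\mid P(z)$, the Chinese remainder theorem shows that $\nu(m)N/(dm)+O(m)$ of them are divisible by $m$. The count in question is therefore
\[
\frac{NV}d\bigl(1+O(e^{-s/2})\bigr)+O(D^2).
\]
The term $D^2=N^{1/10}$ can be absorbed, since $N/d\ge N^{1/5}$ and $Ve^{-s/2}=N^{-o(1)}$ by the bound on $k$.
\end{proof}

\begin{lemma}\label{lem:One}
For each $j$, there are $\gg s^{-1/2}NV$ integers $n\in\cA$ with $L_j(n)\in\cS$.
\end{lemma}
\begin{proof}
Let $\cQ$ be the set of $p\in\cP$ with $z\le p<N^{3/4}$ and $p\nmid a_j$. By \eqref{eq:Mertens},
\[V_j=\prod_{p\in\cQ}\Bigl(1-\frac1p\Bigr)\gg s^{-1/2}.\]
We sift the sequence $(L_j(n))_{n\in\cA}$ by $\cQ$, at level $N^{4/5}$. If $d$ is a product of distinct primes of $\cQ$, then $d\mid L_j(n)$ precisely when $n$ lies in one class modulo $d$. By Lemma \ref{lem:Equi} we may take $\Xi=NV$ and $g(d)=1/d$, with
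\[
E\ll NVe^{-s/2}\prod_{p\in\cQ}\Bigl(1+\frac1p\Bigr)\le\frac{NVe^{-s/2}}{V_j}\ll se^{-s/2}\,NVV_j.
\]
By Lemma \ref{lem:Half}, the number of terms which survive is at least
\[
NVV_j\Bigl(f(16/15)+O\bigl((\log N)^{-1/6}+se^{-s/2}\bigr)\Bigr).
\]
Since $f(16/15)>0$ and $s\ge C_1$ is large, this is $\gg s^{-1/2}NV$.

By admissibility, a prime of $\cP$ which divides $a_j$ never divides $L_j(n)$. So a surviving value $L_j(n)$ has no prime factor in $\cP$ below $N^{3/4}$. Being less than $N^{3/2}$, it has at most one prime factor in $\cP$, counted with multiplicity. Being $1\pmod4$, it has none, and so it lies in $\cS$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Admiss}]
Fix $C_1$ large enough for the two lemmas, and so that the case $d=1$ of Lemma \ref{lem:Equi} gives $|\cA|\le2NV$. Summing Lemma \ref{lem:One} over $j$ gives
\[
\sum_{n\in\cA}\#\{j:L_j(n)\in\cS\}\ge c_2k^{1/2}NV
\]
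for an absolute constant $c_2>0$. The terms smaller than $c_2k^{1/2}/4$ contribute at most half of the right side, and no term exceeds $k$. Hence at least
\[
\frac{c_2NV}{2k^{1/2}}\ge N(\log N)^{-4k}
\]
integers $n\in\cA$ have $L_j(n)\in\cS$ for at least $c_2k^{1/2}/4$ indices $j$. This proves Theorem \ref{thm:Admiss}, and with it Theorem \ref{thm:Main}.
\end{proof}

\end{document}
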